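# The Maximum Rate of Streaming Codes over Markov Erasure Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a stream of packets sent over a finite-state Markov erasure channel, such as the Gilbert-Elliott or the Fritchman channel, when each packet must be decoded within $T$ time slots. Let $E(R)$ be the sphere-packing exponent and let $\Lambda=TE(R)$. We show that the smallest loss probability among all streaming codes of rate $R$, linear or not, has order $\Lambda^{-3/2}e^{-\Lambda}$. Our bounds match within a constant factor at every fixed rate below capacity. They match within a factor $O(\ln\Lambda)$ as the rate approaches capacity, provided that $\Lambda\ge\frac12\ln T$. This determines the minimum decoding delay up to an additive constant, and it gives a two-term expansion for the maximum rate at loss targets ranging from polynomially to exponentially small in $T$. For channels on which losses are caused by rare bursts, we also find the optimal exponent. It is attained by concatenating the burst and arbitrary erasure codes of Fong et al. with a maximum-distance separable (MDS) code.

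## I. Introduction

Interactive video, remote control and similar applications discard any packet that misses its deadline. When the deadline is too short for retransmission, the sender has to rely on forward error correction. The designer then needs to know how much redundancy is unavoidable for a given deadline and a given fraction of lost packets.

### A. Motivation of Studying Statistical Channels

Packet erasures are commonly described by the Gilbert-Elliott (GE) and Fritchman channels. Fong et al. [1, Sec. I-A] name as the ideal goal the maximum rate over such a channel under a delay constraint and a target error rate. Finding this apparently intractable, they solve a deterministic substitute, in which every sliding window contains one burst of length at most $B$ or at most $N$ arbitrary erasures. This paper treats the statistical problem itself.

### B. System Model

In each time slot the source produces $k$ symbols and transmits a packet of $n$ symbols, which may depend on everything produced so far. A Markov chain decides whether the packet is erased, and there is no feedback. A source packet is lost if it cannot be decoded within $T$ slots.

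### C. Related Work

The capacity of the deterministic model was found for bursts in [2], bounded in general in [3], and determined in [1] and [4]. The performance of the resulting codes on the GE channel was bounded in [5].

Random linear streaming codes can be analyzed through Martinian's information debt [6]. For i.i.d. erasures, Su et al. computed their loss probability [7] and showed that it decays as $T^{-3/2}$ times an exponential [8]. Huang et al. [9] extended the computation of [7] to the GE channel. All of these results concern particular codes.

Converses are known for memoryless channels. Pinsker [10] and Sahai [11] bounded the exponent with delay, and Lee, Tan and Khisti [12] treated moderate deviations in a block-streaming model. Leong, Qureshi and Ho [13] gave a finite-length bound for time-invariant codes with i.i.d. erasures. In that setting and at a fixed rate, the optimal order of the loss probability follows from [8] and [13], and we claim no novelty for this case.

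These converses let a genie reveal earlier source packets to the decoder. Such arguments miss error propagation and cannot be tight near capacity (Remark 2).

### D. Main Contribution

Theorem 1 characterizes the optimal loss probability over Markov erasure channels. It allows nonlinear and time-varying codes of any packet size, and it is uniform as the rate approaches capacity. The main new ingredient is a converse that accounts for error propagation. It has two steps:

1. We follow the decoder's uncertainty along periodic erasure patterns. This shows that *channel* packets must often remain undetermined after $T$ slots.
2. We show that many undetermined channel packets force many lost *source* packets, even if the code is not systematic.

Step 1 uses a delayed form of the EXIT function [14]. For systematic codes, the EXIT function is related to source errors in [15]. Step 2 uses a union bound in the style of Occam's razor in learning theory [16].

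Theorem 1 keeps the channel fixed, and random linear codes are then optimal in order. Theorem 2 lets bursts become rare as $T$ grows. It shows that the codes of [1] then yield the optimal exponent, and it identifies the best $B$ and $N$.

### E. Paper Outline

Section II states the main result. Section III presents four lemmas, from which Section IV derives it. Sections V and VI prove the achievability and converse lemmas. Section VII treats rare bursts, Section VIII gives a numerical example, and Section IX concludes the paper.

### F. Notation

Intervals of time slots are sets of integers. We write $W=T+1$, $x^+=\max\{x,0\}$ and $\mathbf s_{\le t}=(\mathbf s_0,\dots,\mathbf s_t)$. Outside Section VII, the letters $c$ and $K$ denote positive constants that depend only on the channel and on a fixed lower bound $R_0$ for the rate. They may change from line to line. We write $a\lesssim b$ if $a\le Kb$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

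## II. Streaming Codes for Markov Erasure Channels

### A. Problem formulation

Let $(z_t)_{t\in\mathbb Z}$ be a stationary irreducible Markov chain on a finite set, with transition matrix $\Pi$ and stationary law $\mu$. Each state has a label $u(z)\in\{0,1\}$, and we put $u_t=u(z_t)$. The destination receives $\mathbf y_t=\mathbf x_t$ if $u_t=1$ and $\mathbf y_t=*$ otherwise. The capacity is $C=\mathbb E u_t$.

We call the channel *regular* if there are states $\sigma_0,\sigma_1$ with $u(\sigma_j)=j$ and $\Pi(\sigma_j,\sigma_j)>0$ for $j=0,1$.

### B. Standard definitions

**Definition 1.** An $(n,k,T)_{\mathbb F}$-streaming code consists of arbitrary maps $\mathbf x_t=f_t(\mathbf s_{\le t})\in\mathbb F^n$ for $t\ge0$, where $\mathbb F$ is a finite field and $\mathbf s_t\in\mathbb F^k$. Its rate is $k/n$. As in [1], packet $i$ is *recovered* under an erasure pattern if $\mathbf y_{\le i+T}$ determines $\mathbf s_i$ for every source sequence. Let $\mathcal L_i$ be the event that it is not recovered. The *loss probability* of the code is
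$$p=\limsup_{L\to\infty}\frac1L\sum_{i=0}^{L-1}\mathbb P(\mathcal L_i).$$

**Definition 2.** Let $P^*(T,R)$ be the infimum of $p$ over all codes with delay $T$ and rate at least $R$. For a target $\delta$, the maximum rate and the minimum delay are
$$R^*(T,\delta)=\sup\{R:P^*(T,R)\le\delta\},\qquad T^*(R,\delta)=\min\{T:P^*(T,R)\le\delta\}.$$

**Definition 3.** Let $e^{\psi(\theta)}$ be the Perron eigenvalue of the matrix $\big[\Pi(z,z')e^{-\theta u(z')}\big]$. For $0<R<C$, the sphere-packing exponent is
$$E(R)=\max_{\theta\ge0}\{-\theta R-\psi(\theta)\}.$$

**Example 1.** The Fritchman channel cycles through one good state and $M$ bad states. It leaves the good state with probability $\alpha\in(0,1)$ and each bad state with probability $\beta\in(0,1)$. It erases a packet with probability $\epsilon<1$ in the good state and with probability one in the bad states. The GE channel is the case $M=1$. Splitting the good state according to whether the packet is erased gives a regular channel. Here $e^{\psi(\theta)}$ is the largest real root $\lambda$ of
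$$\big(\lambda-(1-\alpha)\omega\big)(\lambda-1+\beta)^M=\alpha\beta^M\omega,\qquad \omega=\epsilon+(1-\epsilon)e^{-\theta}.$$

### C. Main Result

**Theorem 1.** *Fix a regular channel and $R_0\in(0,C)$. There is a constant $K$ such that, for all $T$ and all $R\in[R_0,C)$ with $\Lambda\triangleq TE(R)\ge\max\{K,\frac12\ln T\}$,*
$$\frac1K\max\Big\{C-R,\ \frac1{\ln\Lambda}\Big\}\,\frac{e^{-\Lambda}}{\Lambda^{3/2}}\ \le\ P^*(T,R)\ \le\ K\,\frac{e^{-\Lambda}}{\Lambda^{3/2}}.$$
*The upper bound is attained by time-varying convolutional codes of memory $T$.*

**Corollary 1.** *Let $x=\ln(1/\delta)$.*

*(i) If $T\ge K$ and $e^{-TE(R_0)}\le\delta\le T^{-0.6}$, then*
$$T\,E\big(R^*(T,\delta)\big)=x-\tfrac32\ln x+O(\ln\ln x).$$

*(ii) For every fixed $R\in(0,C)$, as $\delta\to0$,*
$$T^*(R,\delta)=\frac{x-\frac32\ln x}{E(R)}+O(1).$$

**Remark 1.** Since $E(R)=(C-R)^2/(2\psi''(0))+O((C-R)^3)$, part (i) gives
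$$R^*(T,\delta)=C-\sqrt{\frac{2\psi''(0)}{T}\Big(x-\tfrac32\ln x+O(\ln\ln x)\Big)}+O\Big(\frac xT\Big).$$

## III. Preliminaries for the Proof of Theorem 1

Fix $R\in[R_0,C)$. Write $E=E(R)$, and let $\theta$ be the maximizer in Definition 3, so that $\psi'(\theta)=-R$ and $\theta\le K$. Put
$$\xi_t=R-u_t,\qquad S[a,b]=\sum_{t=a}^b\xi_t,\qquad S_m=S[1,m].$$
The chain is aperiodic, so we can fix $g$ such that all entries of $\Pi^g$ are positive. Let $\mu_*=\min_z\mu(z)$. If $A\ge0$ depends only on $z_{\le t}$ and $A'\ge0$ only on $z_{\ge t}$, the Markov property gives
$$\mathbb E[AA']\le\mathbb E[A]\,\mathbb E[A']/\mu_*.\tag{1}$$

Let $w$ be the right Perron eigenvector in Definition 3. The *tilted* transition matrix is
$$\hat\Pi(z,z')=\Pi(z,z')\,e^{\theta(R-u(z'))+E}\,w(z')/w(z).$$
It satisfies $\hat\Pi\ge c\Pi$. If $\hat\Pi$ is used for the transitions into slots $1,\dots,m$ and $\Pi$ is used elsewhere, the resulting law $\hat{\mathbb P}$ satisfies
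$$\frac{d\mathbb P}{d\hat{\mathbb P}}\asymp e^{-\theta S_m-mE},\qquad\text{and hence}\qquad \mathbb E e^{\theta S_m}\lesssim e^{-mE}.\tag{2}$$

The *cyclic weight* of a word $(z_1,\dots,z_m)$ is
$$P^\circ_m(z_1,\dots,z_m)=\Pi(z_m,z_1)\prod_{t<m}\Pi(z_t,z_{t+1}).$$
It is invariant under rotation and is at most $\mathbb P(z_1,\dots,z_m)/\mu_*$.

The first lemma collects consequences of the local limit theorem. Its proof is in Appendix A.

**Lemma 1.** *We have $\theta\asymp C-R$ and $E\asymp\theta^2$, so that $\Lambda\asymp\theta^2T$. For all $m\ge1$,*
$$\mathbb P(S_m>0)\lesssim\frac{e^{-mE}}{\theta\sqrt m},\qquad \mathbb E S_m^+\lesssim\frac{e^{-mE}}{\theta^2\sqrt m}.$$
*If $m\theta^2\ge K$, then, summing over all words,*
$$\sum P_m^\circ\,S_m\mathbf 1\{S_m>1/\theta\}\gtrsim\frac{e^{-mE}}{\theta^2\sqrt m}.$$

The second lemma is the genie bound, in a form that extends the periodic-channel arguments of [3] and [13]. It holds for every stationary channel and is proved in Appendix B.

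**Lemma 2.** *Let $Q$ be a finite shift-invariant measure on sequences $(u_t)$. Suppose that its marginal on $W$ consecutive slots is pointwise at most that of the channel. Then, for every $R>0$,*
$$P^*(T,R)\ge\int(1-u_0/R)\,dQ.$$

The two key lemmas are proved in Sections V and VI.

**Lemma 3.** *Time-varying convolutional codes of memory $T$ achieve $P^*(T,R)\lesssim\Lambda^{-3/2}e^{-\Lambda}$.*

**Lemma 4.** *If $\Lambda\ge K$, then*
$$P^*(T,R)\gtrsim\min\Big\{\frac{e^{-\Lambda}}{\Lambda^{3/2}\ln\Lambda},\ \frac1{\sqrt{\Lambda T}}\Big\}.$$

## IV. Proof of Theorem 1

The upper bound is Lemma 3. If $\Lambda\ge\frac12\ln T$, the first term in Lemma 4 is the smaller one. This gives the lower bound with the factor $1/\ln\Lambda$.

For the other factor, repeat each word of length $W$ with $S_W>0$ periodically, and give it mass $\mu_*P_W^\circ$. The induced measure on $(u_t)$ satisfies the hypothesis of Lemma 2. By rotation invariance and Lemma 1,
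$$P^*(T,R)\ge\frac{\mu_*}{RW}\sum P_W^\circ S_W^+\gtrsim\frac{e^{-\Lambda}}{\theta^2T^{3/2}}\asymp(C-R)\frac{e^{-\Lambda}}{\Lambda^{3/2}}.\qquad\blacksquare$$

*Proof of Corollary 1.* For (i), take a large constant $K'$ and put
$$\Lambda_1=x-\tfrac32\ln x+K',\qquad \Lambda_2=x-\tfrac32\ln x-\ln\ln x-K'.$$
Since $x\ge0.6\ln T$, both numbers lie between $\max\{K,\frac12\ln T\}$ and $TE(R_0)$ when $T$ is large. Theorem 1 gives $P^*<\delta$ at the rate with $TE(R)=\Lambda_1$, and $P^*>\delta$ at the rate with $TE(R)=\Lambda_2$. The claim follows because $P^*$ is nondecreasing in $R$.

For (ii), Theorem 1 shows that $P^*(T,R)$ is within constant factors of $T^{-3/2}e^{-TE(R)}$ for large $T$. The claim follows because $P^*$ is nonincreasing in $T$. $\blacksquare$

## V. Proof of Lemma 3

By continuity of the bound we may assume that $R=k/n$ is rational. Let $\mathcal B_i$ be the event that some integer $j\le i$ satisfies $S[j,t]>0$ for all $t\in[j,i+T]$. In the language of [6] and [7], the information debt stays positive throughout $[i,i+T]$.

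### A. Reduction to the information debt

Let $\mathbf x_t=\sum_{l=0}^T\mathbf s_{t-l}\mathbf G_{t,l}$, where the matrices $\mathbf G_{t,l}$, $t\in\mathbb Z$, are independent and uniform over a field of size $q\ge e^\theta$.

Consider a vector $(\mathbf s_j,\dots,\mathbf s_t)$ preceded by zeros. Call it *active* if every $t'\in[j,t]$ has a nonzero source packet in $[t'-T,t']$. Say that it *survives* if it is active and all unerased packets among $\mathbf x_j,\dots,\mathbf x_t$ are zero.

For a fixed active vector, the packets $\mathbf x_j,\dots,\mathbf x_t$ are independent and uniform. The set of survivors is closed under nonzero scalar multiplication. Hence, given the erasures, a survivor on $[j,t]$ exists with probability at most $q^{nS[j,t]}/(q-1)$.

Suppose that packet $i$ is lost. By linearity, some source sequence with $\mathbf s_i\ne0$ makes all unerased packets up to time $i+T$ zero. Take the largest $j\le i$ such that $\mathbf s_j\neq0$ and the $T$ preceding source packets vanish. The sequence then yields a survivor on $[j,t]$ for every $t\in[j,i+T]$.

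Outside $\mathcal B_i$, each $j$ has some such $t$ with $S[j,t]\le0$. The probability that some $j\le i$ has a survivor on $[j,i+T]$ is therefore at most
$$\mathbb P(\mathcal B_0)+\frac1{q-1}\sum_{m\ge W}\mathbb E\min\{1,q^{nS_m}\}.$$
Since $\min\{1,q^{nS_m}\}\le e^{\theta S_m}$, the sum is bounded uniformly in $q$ by (2).

Given the matrices, the conditional probabilities of these survivor events form a stationary ergodic sequence in $i$. By the ergodic theorem, the displayed bound holds for the loss probability of almost every code. Letting $q\to\infty$ gives
$$P^*(T,R)\le\mathbb P(\mathcal B_0).\tag{3}$$

### B. Probability of a long debt

Define
$$\mathcal I=\{S[j,0]\le0\text{ for all }j\le0\},\qquad \mathcal P_m=\{S_1>0,\dots,S_m>0\}.$$
Since $\mathbb E\xi_t<0$, on $\mathcal B_0$ there is almost surely a smallest admissible $j$. It satisfies $S[j',j-1]\le0$ for all $j'<j$, because otherwise the largest $j'<j$ with $S[j',j-1]>0$ would also be admissible. By (1),
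$$\mathbb P(\mathcal B_0)\lesssim\mathbb P(\mathcal I)\sum_{m\ge W}\mathbb P(\mathcal P_m).\tag{4}$$

We first bound $\mathbb P(\mathcal I)$. Call $t$ a *record* if $S[j,t]\le-(1-C)$ for all $j\le t$. Each record lowers the running minimum of $(S_t)$ by at least $1-C$, and that minimum decreases at rate $C-R$. Hence a given time is a record with probability at most $(C-R)/(1-C)$.

Given $\mathcal I$, with probability at least $c$ the chain is in $\sigma_1$ at time $g$ and remains there for $\lceil g/(1-C)\rceil$ further slots. The last of these slots is then a record. Thus $\mathbb P(\mathcal I)\lesssim C-R\asymp\theta$.

We bound $\mathbb P(\mathcal P_m)$ by the cycle lemma argument of [17]. Take a path in $\mathcal P_m$. Precede it by $\lceil(2g+1)/R_0\rceil$ visits to $\sigma_0$, and join the two pieces into a cycle using $g-1$ connecting states on each side. This map is injective. The resulting word has a fixed length $m'=m+O(1)$, and all its prefix sums are at least $R$. Its cyclic weight is at least $c$ times the probability of the path.

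A word with total sum $S$ has at most $S^+/R$ rotations whose prefix sums are all at least $R$. Indeed, their starting points cut the cycle into arcs, each of sum at least $R$. Lemma 1 now gives
$$\mathbb P(\mathcal P_m)\lesssim\frac1{Rm'}\sum P^\circ_{m'}S_{m'}^+\lesssim\frac{e^{-mE}}{\theta^2m^{3/2}}.\tag{5}$$

Finally, $\sum_{m\ge W}e^{-mE}\le e^{-\Lambda}/E$. Combining this with (3)–(5), we obtain
$$P^*(T,R)\lesssim\theta^{-3}T^{-3/2}e^{-\Lambda}\asymp\Lambda^{-3/2}e^{-\Lambda}.\qquad\blacksquare$$

**Remark 2.** If all earlier source packets are revealed, only $j=i$ matters, and (5) bounds the loss probability by $K\theta\Lambda^{-3/2}e^{-\Lambda}$. No converse that reveals those packets can do better. At $\delta=1/T$, such a converse underestimates $C-R^*$ by a factor tending to at least $\sqrt2$.

## VI. Proof of Lemma 4

Fix a code with rate $R_c\ge R$ and loss probability $p$. If $R_c>1$, then Lemma 2 at rate one, with $Q$ equal to the channel law, gives $p\ge1-C$. We may therefore assume that $R_c\le1$.

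All entropies below are computed for a fixed state sequence and an i.i.d. uniform source. They are thus random variables determined by the channel. We measure them in units of $n\ln|\mathbb F|$, so that $H(\mathbf x_t)\le1$ and $H(\mathbf s_t)=R_c$.

Put $\kappa=\Lambda^{-1/2}e^{-\Lambda}$ and $\ell=\lceil1/\theta\rceil$. Define the events
$$\mathcal A_j=\{S[j+1,j+W]>-\ell-1\}$$
and the delayed EXIT function
$$X_l=H(\mathbf x_l\mid\mathbf s_{\le l-W},\mathbf y_{\le l+T}).$$

### A. A periodic test measure

Let $m=W+1+\ell$ and $\chi(s)=\min\{1,\theta s^+\}$. Let $Q$ give each $m$-periodic state sequence the mass $P_m^\circ\,\chi(S_m)$. This measure is shift-invariant. We have $m\asymp T$ and $(m-T)E\lesssim1$, so Lemma 1 and rotation invariance yield
$$\int dQ\lesssim\kappa,\qquad\int\xi_0\,dQ\gtrsim\frac{\theta\kappa}\Lambda.\tag{6}$$

Let $f(z_0,\dots,z_W)$ be the density, with respect to $\mathbb P$, of the marginal of $Q$ on $[0,W]$. It vanishes outside $\mathcal A_0$, because $\xi_t\le1$.

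We claim that changing $z_0$ changes $f$ by $O(\theta)$. Let $z'$ be another copy of the chain, with sums $S'$, and put $s=S[0,W]$. Summing over the other $\ell$ states of a period and applying Bayes' rule gives
$$f=\frac1{\mu(z_W)}\,\mathbb E\Big[\chi\big(s+S'[W+1,m-1]\big)\,\mathbf 1\{z'_W=z_W\}\ \Big|\ z'_m=z_0\Big].$$
Changing $z_0$ changes $s$ by at most one, and it changes the starting state of the time-reversed chain $z'$.

Run the two reversed chains independently until they meet, and together afterwards. The meeting time $\tau$ satisfies $\mathbb E\tau\le K$. The two sums $S'$ differ by at most $\tau$, and the states at time $W$ agree unless $\tau>\ell$. Since $\chi$ is $\theta$-Lipschitz, $f$ changes by at most
$$\big(\theta(1+\mathbb E\tau)+\mathbb E\tau/\ell\big)/\mu_*\lesssim\theta,$$
as claimed.

Define $F_t=f(z_{t-W},\dots,z_t)$ and $\bar F_t=\mathbb E[F_t\mid z_{>t-W}]$. Then $\bar F_t$ is the density of the marginal of $Q$ on $[t-W+1,t]$. Shift invariance and the claim give
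$$\mathbb E[F_{t+1}\mid z_{\le t}]=\bar F_t,\qquad |F_t-\bar F_t|\lesssim\theta\,\mathbf 1(\mathcal A_{t-W}).\tag{7}$$

### B. Channel packets remain undetermined

For $t\ge2W$ define
$$V_t=H(\mathbf s_{\le t}\mid\mathbf s_{\le t-2W},\mathbf y_{\le t})=2WR_c-H(\mathbf y_{\le t}\mid\mathbf s_{\le t-2W}).$$
From time $t$ to time $t+1$, the new source packet adds $R_c$ to this uncertainty, and the new observation removes at most $u_{t+1}$. Revealing $\mathbf s_{t+1-2W}$ removes nothing unless that packet was lost. Hence
$$V_{t+1}\ge V_t+\xi_{t+1}-\mathbf 1(\mathcal L_{t+1-2W}).$$

Multiply by $F_{t+1}\ge0$ and take expectations. The loss event depends only on $z_{\le t-W}$, whereas $F_{t+1}$ depends only on later states. Thus (1), (6) and (7) give
$$\mathbb E[F_{t+1}V_{t+1}]-\mathbb E[\bar F_tV_t]\ge c\theta\kappa/\Lambda-K\kappa\,\mathbb P(\mathcal L_{t+1-2W}).$$
Let $\langle\cdot\rangle$ denote the upper limit of time averages. The terms $\mathbb E[\bar F_tV_t]$ are bounded, so telescoping gives
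$$c\theta\kappa/\Lambda\le K\kappa p+\big\langle\mathbb E[(F_t-\bar F_t)V_t]\big\rangle.\tag{8}$$

To bound the last term, put $j=t-W$ and construct a second state sequence $\tilde z$. It equals $z$ after time $j$. Going backwards from $z_{j+1}$, it follows an independent reversed chain until it first agrees with $z$ at a time at most $j$. From then on it equals $z$. This coupling has three properties:

- The pair $(z,\tilde z)$ is exchangeable.
- Given $z_{>j}$, the sequence $\tilde z$ is independent of $z_j$.
- Given all of $z$, we have $\tilde z_{j-v}\ne z_{j-v}$ with probability at most $Ke^{-cv}$, because all $g$-step reversed transition probabilities are positive.

Let $\tilde V_t$ and $\tilde{\mathbf y}$ correspond to $\tilde z$. The second property gives $\mathbb E[(F_t-\bar F_t)\tilde V_t]=0$. The event $\mathcal A_j$ is common to both sequences, so (7) and exchangeability give
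$$\mathbb E[(F_t-\bar F_t)V_t]\le K\theta\,\mathbb E\big[\mathbf 1(\mathcal A_j)(V_t-\tilde V_t)^+\big].$$
Moreover, since removing conditioning cannot decrease entropy,
$$V_t-\tilde V_t\le H(\tilde{\mathbf y}_{\le t}\mid\mathbf s_{\le j-W},\mathbf y_{\le t})\le\sum_{v=0}^{T}\mathbf 1\{\tilde z_{j-v}\ne z_{j-v}\}\,X_{j-v}.$$
We substitute these bounds into (8) and use the third property. The result is
$$\frac{\theta\kappa}\Lambda\lesssim\kappa p+\theta\,\big\langle\mathbb E\big[X_l\,\mathbf 1(\mathcal A_l\cup\dots\cup\mathcal A_{l+T})\big]\big\rangle.\tag{9}$$

### C. Undetermined channel packets force lost source packets

Fix $i\ge0$ and put
$$I=[i+W,i+2W-1],\qquad J=[i,i+2W-1],\qquad\mathcal A=\bigcup_{j=i+W}^{i+3W-1}\mathcal A_j.$$
Let $D^*$ be the random set of lost source packets in $J$. We will prove that
$$\mathbb E\Big[\mathbf 1(\mathcal A)\sum_{l\in I}X_l\Big]\lesssim(\ln\Lambda)\,\mathbb E|D^*|+W\Lambda^{-3}e^{-\Lambda}.\tag{10}$$

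**Step 1: $\mathbb P(\mathcal A)\lesssim\Lambda e^{-\Lambda}$.** Let $h=\lceil\theta^{-2}\rceil$, which is at most $T$ for large $\Lambda$. Let $Z$ be the largest sum of the $\xi_t$ over a possibly empty subinterval of $[1,h]$. Define $Z'$ in the same way for $[W+1,W+h]$. For $0\le j<h$,
$$S[j+1,j+W]\le Z+S[h+1,W]+Z'.$$

By the Poisson equation for the chain, $S_t+t(C-R)$ is a martingale with bounded increments plus a bounded term. The maximal Azuma inequality therefore gives $\mathbb P(Z>K+v)\le2e^{-cv^2/h}$, and hence $\mathbb Ee^{\theta Z}\le K$. The same holds for $Z'$.

Markov's inequality, (1) and (2) now give
$$\mathbb P(\mathcal A_0\cup\dots\cup\mathcal A_{h-1})\lesssim e^{-(W-h)E}\lesssim e^{-\Lambda}.$$
The event $\mathcal A$ is covered by $\lceil2W/h\rceil\lesssim\Lambda$ shifts of this union.

**Step 2: a fixed set of unknown packets.** For a fixed $D\subseteq J$ and $l\in I$, define
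$$Y_l(D)=H\big(\mathbf x_l\ \big|\ (\mathbf s_t)_{t\le l,\ t\notin D},\ (\mathbf y_t)_{t\in I,\ t<l,\ t\equiv l\ (\mathrm{mod}\ g)}\big).$$
This number lies in $[0,1]$ and is determined by $z_{\le l-g}$. The conditioning in $X_l$ determines every $\mathbf s_t$ with $t\le l$ and $t\notin D^*$. Therefore
$$X_l\le Y_l(D^*).\tag{11}$$

By causality, $Y_l(D)$ does not change if we also condition on the later source packets outside $D$. For each residue class $I'$ of $I$ modulo $g$, the chain rule then gives
$$\sum_{l\in I'}u_lY_l(D)=H\big((\mathbf y_l)_{l\in I'}\mid(\mathbf s_t)_{t\notin D}\big)\le|D|.$$

Let $\mathbb P_j$ be the law obtained by tilting the transitions into slots $j+1,\dots,j+W$. Since $\hat\Pi\ge c\Pi$, there is a constant $\gamma>0$ with $\mathbb P_j(u_l=1\mid z_{\le l-g})\ge\gamma$. As $1-e^{-y}\ge y/2$ on $[0,1]$,
$$\mathbb E_j\big[e^{-u_lY_l(D)}\mid z_{\le l-g}\big]\le e^{-\gamma Y_l(D)/2}.$$
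Thus $\exp\big(\sum_{l\in I'}(\gamma/2-u_l)Y_l(D)\big)$ has $\mathbb P_j$-mean at most one. For $v>0$ it follows that
$$\mathbb P_j\Big(\sum_{l\in I'}Y_l(D)>\frac2\gamma(|D|+v)\Big)\le e^{-v}.\tag{12}$$

**Step 3: all sets at once.** Put $\eta(a)=a\ln(2eW/a)$ and $\eta(0)=0$. For $1\le a\le2W$, the interval $J$ has at most $e^{\eta(a)}$ subsets of size $a$, and $\eta(a)\ge\max\{a,\ln W\}$.

Let $\mathcal N$ be the event that some $D\subseteq J$ satisfies
$$\sum_{l\in I}Y_l(D)>14g\,\eta(|D|)/\gamma.$$
The empty set never does, since $Y_l(\emptyset)=0$. Applying (12) with $v=6\eta(|D|)$ to every nonempty set and every residue class gives $\mathbb P_j(\mathcal N)\le2gW^{-4}$.

By (2), we have $d\mathbb P/d\mathbb P_j\lesssim e^{-\Lambda}$ on $\mathcal A_j$. Summing over the $2W$ values of $j$, we get
$$\mathbb P(\mathcal A\cap\mathcal N)\lesssim W^{-3}e^{-\Lambda}\lesssim\Lambda^{-3}e^{-\Lambda}.$$

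On $\mathcal N$ we use the trivial bound $\sum_{l\in I}X_l\le W$. Outside $\mathcal N$, (11) and the tangent-line bound for the concave function $\eta$ give
$$\sum_{l\in I}X_l\lesssim\eta(|D^*|)\le4|D^*|\ln\Lambda+2W\Lambda^{-4}.$$
Together with Step 1, these bounds prove (10).

### D. Combining the bounds

Sum (10) over $i=0,W,2W,\dots$. Each source packet belongs to at most two of the intervals $J$, so (9) becomes
$$\theta\Lambda^{-3/2}e^{-\Lambda}\lesssim\kappa p+\theta p\ln\Lambda+\theta\Lambda^{-3}e^{-\Lambda}.$$
For $\Lambda\ge K$, the last term can be absorbed into the left side. Hence either
$$p\gtrsim\frac{\theta}{\Lambda}\asymp\frac1{\sqrt{\Lambda T}}\qquad\text{or}\qquad p\gtrsim\frac{e^{-\Lambda}}{\Lambda^{3/2}\ln\Lambda}.\qquad\blacksquare$$

## VII. Optimal Streaming Codes for Channels with Rare Bursts

The constant in Theorem 1 depends on the channel. When bursts are so rare that a typical loss involves only one or two of them, structured codes can improve the exponent. The next theorem gives the exact improvement.

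**Theorem 2.** *Fix $R\in(0,1)$ and $M\ge1$. Consider the channels of Example 1 with $\alpha,\beta,\epsilon$ depending on $T$, and put $b=T\ln\frac1{1-\beta}$. Suppose that, as $T\to\infty$,*
$$\frac b{\ln T}\to\infty,\qquad\frac{\ln(1/\alpha)}b\to d\in(0,\infty),\qquad\epsilon\to\epsilon_0<1-R,\qquad \frac{b}{T\ln(e/\epsilon)}\to0,$$
*where the last condition is void if $\epsilon=0$. Put $r=R/(1-\epsilon_0)$. Then*
$$-\frac{\ln P^*(T,R)}b\to d+x^*,\qquad x^*\triangleq\min\Big\{(1+d)(1-r),\ \frac{1-r}r,\ 1\Big\}.$$

*Proof.* For $x\in(0,1)$, put $y=(x-d)^+$ and
$$\phi(x)=\frac{1-y}{1-y+x}=\min\Big\{\frac1{1+x},\ \frac{1+d-x}{1+d}\Big\}.$$
Then $\phi(x)>r$ for $x<x^*$, and $\phi(x)<r$ for $x>x^*$.

We work with the unsplit chain and call a maximal run of bad states a *burst*. For large $T$ we have $\beta\ge1/(2T)$ and $\alpha\le T^{-2}$. Each bad state has stationary probability $\alpha/(\beta+M\alpha)$.

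Consider a possible state path of at most $W$ slots, with $j$ bursts and $\nu$ bad slots. Multiplying its initial and transition probabilities shows that its probability is
$$\exp\big(-b\,[\,jd+\nu/T+(j+1)o(1)\,]\big),\tag{13}$$
uniformly over such paths. There are at most $(W+1)^{(M+1)j}=e^{j\,o(b)}$ paths of a given length with $j$ bursts.

**Converse.** A burst covering $[i,i+T]$ causes the loss of packet $i$. By (13), this settles the case $x^*=1$.

Otherwise fix $x\in(x^*,1)$. Take a periodic state sequence with bursts of length $\lfloor xT\rfloor$, gaps of length $\lceil(1-y)T\rceil$, and a uniformly random phase. Erase its good slots independently with probability $\epsilon$.

A window of $W$ slots meets at most two bursts. If it meets at most one, it has at most $xT$ bad slots. If it meets two, then $y>0$ and it has at most $yT+1$ bad slots. In both cases $jd+\nu/T\le d+x+o(1)$.

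By (13), the law of this process multiplied by a suitable factor $e^{-b(d+x+o(1))}$ satisfies the hypothesis of Lemma 2. Hence
$$P^*(T,R)\ge e^{-b(d+x+o(1))}\big(1-\phi(x)/r+o(1)\big).$$
Letting $x\downarrow x^*$ completes the converse.

**Achievability.** We use [1, Th. 1]. For $J\ge B\ge N\ge1$ and any sufficiently large field, it provides a code of rate
$$\phi_J=\frac{J+1-N}{J+1-N+B}.$$
This code recovers all packets with delay $J$ if every window of $J+1$ slots contains one burst of length at most $B$ or at most $N$ erasures. It is obtained by diagonally interleaving a block code of dimension at most $J$. Recovery of packet $i$ therefore requires the window condition only inside $[i-J,i+J]$.

Fix $x\in(0,x^*)$, and put $B=\lceil xJ\rceil$ and $N=\max\{1,\lceil yJ\rceil\}$. Fix $J\ge4/d$ so large that $\phi_J>r$.

Divide time into frames of $L=\lfloor T/(J+2)\rfloor$ slots. The source packets of one frame form the input of the above outer code in the next frame. Spread each outer packet over its frame with an MDS code of length $L$ and dimension $\lceil RL/\phi_J\rceil$, using parallel copies to match packet sizes. The resulting code has rate at least $R$ and delay at most $T$.

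Since $R/\phi_J<1-\epsilon_0$, the Chernoff bound shows that a frame without bad states fails with probability $\exp(-\Omega(T\ln(e/\epsilon)))$. This is negligible by the last hypothesis of the theorem.

Treat every frame that meets a burst as erased. Among $J+1$ frames, $j$ bursts with $\nu$ bad slots meet at most $\nu/L+2j$ frames. The window condition can thus fail only in two ways:

- $j=1$ and $\nu/L>xJ-2$;
- $j\ge2$ and $\nu/L>(x-d)J-2j$.

In both cases, for large $T$,
$$jd+\nu/T\ge d+x-O(1/J)+(j-2)^+d/2.$$
We sum (13) over these paths and over the $J+1$ relevant windows. This bounds the loss probability by $e^{-b(d+x-O(1/J)-o(1))}$. Finally let $J\to\infty$ and $x\uparrow x^*$. $\blacksquare$

**Remark 3.** A diagonally interleaved MDS code of length $W$ is defeated by one burst of length about $(1-r)T$. Its exponent is therefore at most $d+1-r$, which is strictly below $d+x^*$. Measured in slots, the optimal design has
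$$B\approx x^*T,\qquad B-N\approx\min\Big\{B,\ \frac{\ln\alpha}{\ln(1-\beta)}\Big\}.$$

## VIII. Numerical Studies

The underlying bounds can also be close at short delays. Consider i.i.d. erasures and $R=1/2$. Let $U_m$ be the number of packets received in $m$ slots, and put $a_m=\mathbb E(1-2U_m/m)^+$.

The channel law is invariant under rotation, so Lemma 2 gives the lower bound $a_W$, essentially that of [13]. Every positive prefix sum is at least $R$, so the cycle lemma argument gives $\mathbb P(\mathcal P_m)\le a_m$. With (3) and a union bound, we obtain
$$a_W\le P^*(T,\tfrac12)\le\sum_{m\ge W}a_m.$$
For erasure probability $0.01$ and $T=8$, the optimum over all codes lies between $1.37\times10^{-9}$ and $1.46\times10^{-9}$.

## IX. Concluding Remarks

For every regular Markov erasure channel, we have determined the minimum decoding delay up to an additive constant and the maximum rate up to the error term in Corollary 1. For GE and Fritchman channels with rare bursts, we have shown that codes designed for the sliding window model lead to the optimal exponent.

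Three questions remain open. We do not know whether the factor $\ln\Lambda$ in Theorem 1 can be removed near capacity. We have not determined the leading constant of $P^*(T,R)$. Our bounds also do not match for targets above roughly $T^{-1/2}$, where deliberately discarding source packets becomes competitive.

## Appendix A: Proof of Lemma 1

We follow the spectral method of Nagaev [18]. The function $\psi$ is analytic, convex and nonincreasing, with $\psi(0)=0$ and $\psi'(0)=-C$. It is bounded below by $\ln\Pi(\sigma_0,\sigma_0)$, so $\psi'(\theta)\to0$ as $\theta\to\infty$. Choose $\theta_0$ with $\psi'(\theta_0)=-R_0$. All estimates below are uniform for $\theta\in[0,\theta_0]$ and $R=-\psi'(\theta)$.

Let $\hat\Pi_\varphi(z,z')=\hat\Pi(z,z')e^{\mathrm i\varphi(R-u(z'))}$. Any two states are joined by a path of $3g$ steps through $\sigma_0$ and $\sigma_1$. Inserting a loop at one or the other of these states gives two paths whose numbers of receptions differ by one. Each has tilted probability at least $c$. Hence $|\hat\Pi_\varphi^{3g+1}|\le(1-c\varphi^2)\hat\Pi^{3g+1}$ entrywise, and so
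$$|\hat\Pi_\varphi^m(z,z')|\le Ke^{-cm\varphi^2}\qquad(|\varphi|\le\pi).\tag{14}$$

For small $\varphi$, the matrix $\hat\Pi_\varphi$ has the simple dominant eigenvalue
$$e^{\psi(\theta+\mathrm i\varphi)-\psi(\theta)+\mathrm i\varphi R}=e^{-\psi''(\theta)\varphi^2/2+O(|\varphi|^3)}.$$
Let $\hat\mu$ be the stationary law of $\hat\Pi$. For each fixed $v$ it follows that
$$\hat\Pi^m_{v/\sqrt m}(z,z')\to\hat\mu(z')e^{-\psi''(\theta)v^2/2}.$$
Comparison with (14) gives $\psi''(\theta)\ge c$. Therefore
$$C-R=\int_0^\theta\psi''(v)\,dv\asymp\theta,\qquad E=\int_0^\theta v\,\psi''(v)\,dv\asymp\theta^2.$$

We now apply Fourier inversion, using (14) for dominated convergence. Uniformly for $s\in mR+\mathbb Z$,
$$\sqrt m\;\hat{\mathbb P}(S_m=s,\ z_m=z'\mid z_0=z)=\frac{\hat\mu(z')}{\sqrt{2\pi\psi''(\theta)}}\,e^{-s^2/(2m\psi''(\theta))}+o(1).$$
By (2), this gives $\mathbb P(S_m=s)\lesssim m^{-1/2}e^{-\theta s-mE}$. Summing over $s>0$, with weights $1$ and $s$, proves the two upper bounds.

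Taking $z'=z$ and summing over $z$ gives $P^\circ_m(S_m=s)\gtrsim m^{-1/2}e^{-\theta s-mE}$ for $m\ge K$ and $0\le s\le\sqrt m$. If $m\theta^2\ge K$, this applies to all lattice points $s\in(1/\theta,2/\theta+1]$. There are at least $1/\theta$ of them, which proves the lower bound. $\blacksquare$

## Appendix B: Proof of Lemma 2

Take a code of rate $R_c\ge R$, and measure entropies as in Section VI. For a fixed erasure sequence, put
$$h_i=H(\mathbf s_i\mid\mathbf s_{\le i-1},\mathbf y_{\le i+T})/R_c.$$
By causality, $h_i$ depends on the erasures only through $u_i,\dots,u_{i+T}$. Since $0\le h_i\le\mathbf 1(\mathcal L_i)$, the hypothesis gives $\mathbb P(\mathcal L_i)\ge\int h_i\,dQ$.

For every erasure sequence, the chain rule gives
$$R_c\sum_{i=0}^{L-1}h_i\ge H(\mathbf s_{\le L-1}\mid\mathbf y_{\le L-1+T})\ge LR_c-\sum_{t=0}^{L-1+T}u_t.$$
Integrate against $Q$, divide by $LR_c$, and let $L\to\infty$. This yields
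$$p\ge\int(1-u_0/R_c)\,dQ\ge\int(1-u_0/R)\,dQ.\qquad\blacksquare$$
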